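# The spin network–Ising duality from 1 + 1 − 2 = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom, Costantino and Livine showed that the generating series of spin networks on a planar trivalent graph is, up to an explicit factor, the inverse square of the Ising partition function. We prove this in half a page. Let $F(t)$ be the series obtained by giving each loop in Penrose's definition the value $t$ instead of $-2$. Painting the loops in two colours gives $F(s+t)=F(s)F(t)$, and $F(1)$ is the Ising polynomial. The duality is then $F(1)F(1)F(-2)=F(0)=1$. The same lemma handles the definition by $3j$-symbols and shows, without recoupling theory, that it agrees with Penrose's exactly for Kasteleyn orientations.

## 1. The theorem

Let $\Gamma=(V,E)$ be a finite trivalent graph embedded in the oriented sphere. A *corner* is a pair of distinct half-edges at the same vertex.

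A colouring $c:E\to\mathbb N$ is *admissible* if there are integers $k_\alpha\ge0$, one per corner, such that the colour of each half-edge is the sum of $k_\alpha$ over its two corners. These integers are unique: at a vertex with colours $c_1,c_2,c_3$ we have $k_{12}=(c_1+c_2-c_3)/2$, and so on. All colourings below are admissible, since the others evaluate to zero. Write
$$k!=\prod_\alpha k_\alpha!,\qquad Y^c=\prod_e Y_e^{c_e}.$$

**Penrose's evaluation.** Thicken the vertices into discs and the edges into bands. A *diagram* $D$ of colour $c$ is drawn in two steps.

- In each disc, draw $k_\alpha$ parallel *arcs* along each corner $\alpha$, without crossings. Then $c_e$ arcs arrive at each end of the band $e$.
- In each band, join the two sets of endpoints by $c_e$ straight *strands*, according to any permutation $\pi_e\in S_{c_e}$. The identity gives parallel strands.

The arcs and strands close up into $\ell(D)$ *loops*. Put
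$$\operatorname{sgn}(D)=\prod_e\operatorname{sgn}(\pi_e)=(-1)^{\#\{\text{crossing pairs of strands}\}}.$$
The evaluation [P], in the integral normalization of [BCL, GV], and its generating series are
$$\langle\Gamma,c\rangle=\frac1{k!}\sum_{D\text{ of colour }c}\operatorname{sgn}(D)\,(-2)^{\ell(D)},\qquad Z^{\rm Spin}=\sum_c\langle\Gamma,c\rangle\,Y^c.$$

**The evaluation by $3j$-symbols.** Fix an orientation $o$ of the edges. Let $j_e=c_e/2$, and let $J_v$ be the sum of the three $j_e$ at $v$. As in [BCL], set
$$W_o(c)=\sqrt{\frac{\prod_v(J_v+1)!}{k!}}\ \sum_{(m_e)}\ \prod_e(-1)^{j_e-m_e}\prod_v\begin{pmatrix}j_{e_1}&j_{e_2}&j_{e_3}\\ \pm m_{e_1}&\pm m_{e_2}&\pm m_{e_3}\end{pmatrix}.$$
Here $e_1,e_2,e_3$ are the edges at $v$ in counterclockwise order. The sign is $+$ at the tail of an edge and $-$ at its head.

The orientation $o$ is *Kasteleyn* if the boundary of every face, travelled with the face on the left, runs against an odd number of edges.

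**The Ising model.** Let
$$Z^{\rm Ising}=\sum_{\sigma\in\{\pm1\}^V}\exp\Big(\sum_{e=uv}y_e\sigma_u\sigma_v\Big),\qquad P=\sum_\gamma Y^\gamma.$$
Here $Y^\gamma=\prod_{e\in\gamma}Y_e$, and $\gamma$ runs over the *even subgraphs*, that is, the edge sets in which every vertex has degree $0$ or $2$.

**Theorem.**

**(a)** *We have $Z^{\rm Spin}=P^{-2}$. With $Y_e=\tanh y_e$,*
$$\big(Z^{\rm Ising}\big)^2\,Z^{\rm Spin}=2^{2|V|}\prod_e\cosh^2y_e. \tag{1}$$

**(b)** *Suppose, as in [BCL], that $\Gamma$ is connected and bridgeless. Then $W_o(c)=\langle\Gamma,c\rangle$ for all $c$ if and only if $o$ is Kasteleyn. In that case (1) holds with either definition of the evaluation.*

We work with formal power series. Part (a) shows that $Z^{\rm Spin}$ converges near $0$ to a rational function. For that function, (1) holds at all real $y_e$.

## 2. Earlier proofs, and what is new

Identity (1) is the main result of Bonzom, Costantino and Livine [BCL, equation (1), Theorem III.5, Remark III.6]. Part (b) is their Theorem III.4. The formula $Z^{\rm Spin}=P^{-2}$ is due to Westbury [W], and Dittrich and Hnybida [DH] found the link to the Ising model on the square lattice. There are three kinds of earlier proof.

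1. **Chromatic evaluation** (Westbury [W]; Garoufalidis and van der Veen [GV, §2]). This is the most elementary earlier route I know. As written out in [GV], one replaces the loop value by a positive integer $N$ and labels the loops with $N$ labels. One cancels the bad labellings, sorts the rest by multisets of even subgraphs, and determines the sign and size of each class. One then interpolates to $N=-2$ and resums. This gives (a) but not (b).
2. **Gaussian integrals** (Costantino and Marché [CM]; Freidel and Hnybida [FH]; [BCL]). The series is written as an integral. The integral is evaluated by a determinant expansion, by Pfaffians and dimers, or by supersymmetric localization.
3. **Gluing $3j$-symbols.** Generating functions for arbitrary networks of $3j$-symbols go back to Labarthe [L]. Schnetz [S] proves a signed version of $P^{-2}$ by induction over graphs with external legs, using residues.

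Part (b) is proved separately in [BCL], by a spanning tree argument and a reduction to theta graphs through Whitehead moves and $6j$-symbols.

**What is new is the proof.** It simplifies the earlier ones in two ways.

- Part (a) follows from one multiplicative identity and two immediate evaluations, at loop values $0$ and $1$. There is no enumeration of cycle configurations, interpolation or resummation, and there are no integrals or determinants.
- The argument uses only two properties of the sign, so it applies unchanged to $3j$-symbols. This reduces (b) to the sign of one simple cycle and removes recoupling theory.

Several ingredients are classical. Varying the loop value is Penrose's idea, and the identity $F(N)=P^N$ is implicit in the chromatic method. The painting argument is a form of the exponential formula, like the splitting identities of Tutte for the chromatic polynomial and of Ellis-Monaghan for the circuit partition polynomial (see [EM, §3.4]). The loop sign in Section 4, and its behaviour under exchange of strands, appear in [S] and in a related form in [A, §4]. The parity count that ends Section 4 is Kasteleyn's [K], used in the same way in [BCL].

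All of these steps are proved below. Apart from elementary plane topology, the only result we quote is the classical formula (3) for a single $3j$-symbol, and part (a) does not need it.

## 3. Proof of the duality

Suppose each loop of a diagram $D$ is painted red or blue. The red loops alone form a diagram $R$, and the blue loops form a diagram $B$. Call a function $\kappa$ from diagrams to $\{\pm1\}$ a *sign rule* if

- **(S1)** $\kappa(D)=\kappa(R)\,\kappa(B)$ for every painting;
- **(S2)** $\kappa(D)$ changes sign when one $\pi_e$ is composed with a transposition.

The function $\operatorname{sgn}$ is a sign rule. Property (S2) is clear. Property (S1) holds because two closed curves meeting transversally on the sphere cross an even number of times, so the number of red–blue crossings is even.

The diagrams with all $c_e\le1$ correspond one-to-one to the even subgraphs $\gamma$, and we identify them. They have $k!=1$ and $\operatorname{sgn}(\gamma)=1$.

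**Lemma.** *For any sign rule $\kappa$, the series*
$$F(t)=\sum_D\kappa(D)\,t^{\ell(D)}\,\frac{Y^{c(D)}}{k(D)!}$$
*satisfies $F(-2)=\big(\sum_\gamma\kappa(\gamma)Y^\gamma\big)^{-2}$.*

*Proof.* Expand $(s+t)^{\ell(D)}$ by painting each loop red, with weight $s$, or blue, with weight $t$. A painted diagram is the same thing as a red diagram $R$, a blue diagram $B$, and a way of interleaving their arcs at each corner. Indeed, once the arcs are placed, the strands must join the same arc ends as in $R$ and $B$. So each pair $(R,B)$ arises from
$$\prod_\alpha\binom{k_\alpha(R)+k_\alpha(B)}{k_\alpha(R)}=\frac{k(D)!}{k(R)!\,k(B)!}$$
painted diagrams $D$, all of colour $c(R)+c(B)$. By (S1),
$$F(s+t)=F(s)\,F(t). \tag{2}$$

At $t=0$ only the empty diagram contributes, and its sign is $1$ by (S1). So $F(0)=1$.

At $t=1$ the number of loops plays no role. If some $c_e\ge2$, the sum over $\pi_e$ vanishes by (S2). So $F(1)=\sum_\gamma\kappa(\gamma)Y^\gamma$.

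By (2), $F(1)\,F(1)\,F(-2)=F(0)=1$. ∎

*Proof of (a).* The Lemma with $\kappa=\operatorname{sgn}$ says that $Z^{\rm Spin}=P^{-2}$. For (1), use van der Waerden's expansion. Write
$$e^{y_e\sigma_u\sigma_v}=\cosh y_e\,(1+Y_e\sigma_u\sigma_v)$$
and multiply out over the edges. The sum over $\sigma$ kills every edge set that has a vertex of odd degree. Hence $Z^{\rm Ising}=2^{|V|}\big(\prod_e\cosh y_e\big)P$, which gives (1). ∎

## 4. The $3j$-symbols and Kasteleyn orientations

We show that $W_o$ is Penrose's sum with another sign rule, and then compute that rule on simple cycles.

### Step 1. Expansion in diagrams

Give each half-edge $h$ a pair of variables $u_h=(z_h,w_h)$. Orient each corner from a half-edge to the next one counterclockwise. For a corner $\alpha:g\to h$ or an edge $e:g\to h$, put
$$[\alpha]=[g,h]=u_g^{\mathsf T}\epsilon\,u_h,\qquad \Omega_e=\partial_{u_g}^{\mathsf T}\,\epsilon\,\partial_{u_h},\qquad\text{where }\ \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
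Let $\phi^j_m(u)=z^{j+m}w^{j-m}/\sqrt{(j+m)!\,(j-m)!}$. The classical formula of Schwinger and Bargmann for the $3j$-symbol ([B]; see also [S, §1]) is
$$[1,2]^{k_{12}}[2,3]^{k_{23}}[3,1]^{k_{31}}=\sqrt{(J+1)!\,k_{12}!\,k_{23}!\,k_{31}!}\sum_{m_1,m_2,m_3}\begin{pmatrix}j_1&j_2&j_3\\m_1&m_2&m_3\end{pmatrix}\prod_{i=1}^3\phi^{j_i}_{m_i}(u_i), \tag{3}$$
where $J=j_1+j_2+j_3$. For an edge $e:g\to h$, the binomial theorem gives
$$\frac{\Omega_e^{2j}}{(2j)!}\ \phi^j_m(u_g)\,\phi^j_{m'}(u_h)=(-1)^{j-m}\,\delta_{m,-m'}.$$
The definition of $W_o$ therefore reads
$$W_o(c)=\frac1{k!}\ \prod_e\frac{\Omega_e^{c_e}}{c_e!}\ \prod_\alpha[\alpha]^{k_\alpha}. \tag{4}$$

Regard each factor $[\alpha]$ as an arc. By Leibniz's rule, each of the $c_e$ factors $\Omega_e$ picks one arc end at the tail of $e$ and one at its head, and every end is picked once. Each bijection between the two sets of ends arises $c_e!$ times. So $k!\,W_o(c)$ is a sum over the diagrams of colour $c$. In each term, every arc and strand carries a matrix $\epsilon$, oriented like its corner or edge, and the indices are contracted along the loops.

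Travel around a loop $L$ with $n$ arcs and $n$ strands, and let $b$ of these $2n$ steps go against their orientation. Since $\epsilon^{\mathsf T}=-\epsilon$ and $\epsilon^2=-1$, the loop contributes
$$(-1)^b\operatorname{tr}\epsilon^{2n}=-2\,\kappa_o(L),\qquad\text{where }\ \kappa_o(L)=(-1)^{n+b+1}.$$
Reversing the direction of travel replaces $b$ by $2n-b$, so $\kappa_o(L)$ is well defined. With $\kappa_o(D)=\prod_L\kappa_o(L)$, we obtain
$$W_o(c)=\frac1{k!}\sum_{D\text{ of colour }c}\kappa_o(D)\,(-2)^{\ell(D)}. \tag{5}$$

### Step 2. The function $\kappa_o$ is a sign rule

Property (S1) holds because $\kappa_o$ is a product over loops.

For (S2), replace two strands $x\to y$ and $x'\to y'$ of one edge by $x\to y'$ and $x'\to y$. Without these strands, the affected loops consist of two paths that pair up $x,x',y,y'$. There are two cases.

- *Each path joins one of $y,y'$ to one of $x,x'$.* Travel the paths in that direction and both strands forwards, before and after the exchange. The totals of $n$ and of $b$ are unchanged, and the number of loops changes by one.
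- *One path joins $y$ to $y'$, and the other joins $x'$ to $x$.* There is one loop before and after, with one of the two strands travelled forwards and one backwards. The exchange reverses the direction of travel on the path between $y$ and $y'$. That path begins and ends with an arc, so it has an odd number of steps. Hence $b$ changes parity.

In both cases $\kappa_o$ changes sign. The Lemma and (5) now give, for every orientation $o$,
$$\sum_cW_o(c)\,Y^c=\Big(\sum_\gamma\kappa_o(\gamma)\,Y^\gamma\Big)^{-2}. \tag{6}$$
Steps 1 and 2 did not use planarity. Thus (6) also proves the formula of [S] for closed networks on any trivalent graph with cyclic orders at its vertices.

### Step 3. Simple cycles

Now let $\Gamma$ be planar, connected and bridgeless, so that each face is a disc bounded by a simple cycle.

Travel around a simple cycle $C$ of length $n$, and let $\Delta$ be the open disc on its left. Let $a$ be the number of edges of $C$ travelled against $o$. Let $r$ be the number of vertices of $C$ whose third half-edge lies in $\Delta$. The corners travelled forwards are the right turns, which occur exactly at these $r$ vertices. So $b=a+n-r$, and
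$$\kappa_o(C)=(-1)^{a+r+1}. \tag{7}$$

*Proof of (b).* Suppose that the two evaluations agree. Take for $c$ the indicator function of a face boundary $C$. Then (5) gives $-2\kappa_o(C)=-2$. With the face on the left we have $r=0$, so $a$ is odd by (7). Thus $o$ is Kasteleyn.

Conversely, let $o$ be Kasteleyn and let $C$ be any simple cycle. Suppose $\Delta$ contains $n_0$ vertices, $n_1$ edges and $n_2$ faces. Add up the Kasteleyn conditions of these faces. Each edge in $\Delta$ is travelled once in each direction, so $n_2\equiv a+n_1 \pmod 2$. Euler's formula gives $n_0-n_1+n_2=1$, and counting half-edges gives $3n_0+r=2n_1$. Therefore
$$a\equiv n_1+n_2\equiv n_0+1\equiv r+1\pmod 2.$$
By (7), $\kappa_o(C)=1$. Every even subgraph is a disjoint union of simple cycles, so the right side of (6) is $P^{-2}$. By (a) this equals $Z^{\rm Spin}$. Comparing coefficients gives $W_o(c)=\langle\Gamma,c\rangle$ for all $c$. ∎

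This completes the proof of the Theorem.

## 5. Two by-products

Nothing in this section is needed above.

### The Gaussian integrals

Both sides of the duality are written in [BCL] as Gaussian integrals. These formulas follow quickly from Section 4. Let $o$ be Kasteleyn. For a corner $\alpha$ between edges $e$ and $e'$, put $X_\alpha=\sqrt{Y_e}\sqrt{Y_{e'}}$, so that $\prod_\alpha X_\alpha^{k_\alpha}=Y^c$.

*Bosonic formula.* Let $d\mu=\prod_h\pi^{-2}e^{-|u_h|^2}d^4u_h$. For polynomials $p,q$ we have $\int p(\bar u)\,q(u)\,d\mu=p(\partial_u)q\,|_{u=0}$, as one checks on monomials. Expanding the exponential and using (4) gives
$$\int\exp\Big(\sum_{e:g\to h}\overline{[g,h]}+\sum_\alpha X_\alpha[\alpha]\Big)\,d\mu=\sum_cW_o(c)\,Y^c=P^{-2}.$$
Since $|[g,h]|\le\frac12(|u_g|^2+|u_h|^2)$, dominated convergence justifies this when all $|X_\alpha|<\frac12$.

*Fermionic formula.* Take anticommuting variables $\psi_h$, and let $\int d\psi$ extract the coefficient of $\prod_{e:g\to h}\psi_h\psi_g$. Then
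$$\int d\psi\ \exp\Big(\sum_{e:g\to h}\psi_h\psi_g+\sum_{\alpha:g\to h}X_\alpha\psi_g\psi_h\Big)=\sum_\gamma\kappa_o(\gamma)\,Y^\gamma=P.$$
Indeed, a term that uses each $\psi_h$ once consists of the corners of an even subgraph $\gamma$ and the edges outside $\gamma$. On each cycle of $\gamma$, write the corner factors in the order of travel, move the last variable to the front, and put each edge pair in the order head, tail. The resulting sign is $(-1)^{n+b+1}=\kappa_o(C)$.

(In [BCL, Proposition II.3 and Theorem III.5] the edge terms are printed with the opposite sign, which amounts to reversing every edge. The bosonic sign used here is the one in [BCL, §VI].)

### Graphs on surfaces

Let $\Gamma$ be embedded in a closed oriented surface of genus $g$, with Penrose's evaluation defined as before. Let $H$ be the first homology group of the surface mod $2$. The class $[D]\in H$ of a diagram depends only on its colouring $c$, so we also write it $[c]$. The number of red–blue crossings is congruent mod $2$ to the intersection number $[R]\cdot[B]$.

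Let $q:H\to\mathbb Z/2$ be one of the $4^g$ functions with $q(x+y)=q(x)+q(y)+x\cdot y$. Then $(-1)^{q([D])}\operatorname{sgn}(D)$ is a sign rule, and the Lemma gives
$$\sum_c(-1)^{q([c])}\langle\Gamma,c\rangle\,Y^c=P_q^{-2},\qquad\text{where }\ P_q=\sum_\gamma(-1)^{q([\gamma])}Y^\gamma.$$
Put $a_q=2^{-g}\sum_{y\in H}(-1)^{q(y)}$, the Arf sign of $q$. The functions $q$ are the translates of any one of them by all linear forms. Hence $\sum_q(-1)^{q(x)+q(y)}=4^g\delta_{xy}$, and so $\sum_qa_q(-1)^{q(x)}=2^g$ for every $x$. It follows that
$$Z^{\rm Spin}=2^{-g}\sum_qa_q\,P_q^{-2},\qquad P=2^{-g}\sum_qa_q\,P_q.$$
The first identity is the non-planar extension of Westbury's formula from [GV], arranged as a sum of $4^g$ terms. The second is the familiar decomposition of the Ising polynomial over spin structures.
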